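\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref, enumerate}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}{Remark}
\newtheorem{afirmacion}{Claim}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal mixed inequalities for maximal operators]{Optimal Young functions and sharp constants in mixed inequalities for generalized maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $r\geq 1$, we find all the pairs of Young functions $(\Phi,\Psi)$ for which
\[uv^r\left(\left\{x\in\R^n: \frac{M_\Phi(fv)(x)}{v(x)}>t\right\}\right)\leq C\int_{\R^n}\Psi\left(\frac{|f|}{t}\right)uv^r\]
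holds whenever $u\in A_1$ and $v^r\in A_\infty$. We solve the same problem with $M_\Phi v$ in the denominator. It follows that the estimate with $\Psi=\Phi$, stated by Berra and later weakened in a corrigendum, is true for $\Phi(t)=t^r(1+\log^+t)^\delta$ and false for some other functions in his class. For $t^r(1+\log^+t)^\delta$ we also find the exact order of the best constant in terms of $[u]_{A_1}$ and $[v^r]_{A_q}$. In particular, the sharp constant in Sawyer's inequality has order $[u]_{A_1}^2[v]_{A_1}$.

As an application we obtain an endpoint mixed inequality for the generalized fractional maximal operator.
\end{abstract}

\maketitle

\section*{Introduction}

By a classical theorem of Muckenhoupt \cite{Muck}, the Hardy-Littlewood maximal operator $M$ is bounded on $L^p(w)$, $1<p<\infty$, exactly when $w\in A_p$. Looking for a proof based on factorization and interpolation, Sawyer \cite{Sawyer} showed, for $n=1$ and $u,v\in A_1$, that
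\begin{equation}\label{eq:sawyer}
uv\left(\left\{x\in\R^n: \frac{M(fv)(x)}{v(x)}>t\right\}\right)\leq \frac{C}{t}\int_{\R^n}|f|uv .
\end{equation}
Estimates of this kind go back to Muckenhoupt and Wheeden \cite{MW} and are known as mixed inequalities. Cruz-Uribe, Martell and P\'erez \cite{CMP} extended \eqref{eq:sawyer} to every dimension and to Calder\'on-Zygmund operators, and conjectured that $u\in A_1$ and $v\in A_\infty$ are enough. Li, Ombrosi and P\'erez \cite{LOP} proved this conjecture.

The size of the constant in \eqref{eq:sawyer} was studied by Ombrosi, P\'erez and Recchi \cite{OPR}. For $u,v\in A_1$ they gave a polynomial upper bound, showed that nothing smaller than $[u]_{A_1}[v]_{A_1}$ is possible, and conjectured that this product is the right order. Further quantitative estimates appear in \cite{LOP} and, under conditions implying $uv\in A_\infty$, in \cite{CRR}. In the case $v=1/u$, Lerner, Li, Ombrosi and Rivera-R\'ios \cite{LLOR} proved that the bound $[u]_{A_1}^2$ is sharp.

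We are concerned with the analogues of \eqref{eq:sawyer} for the maximal operator $M_\Phi$ associated to a Young function $\Phi$, whose study for Muckenhoupt weights began in \cite{B19}. Given $r\geq1$ and a second Young function $\Psi$, these are
\begin{equation}\label{eq:S}
uv^r\left(\left\{x\in\R^n: \frac{M_\Phi(fv)(x)}{v(x)}>t\right\}\right)\leq C\int_{\R^n}\Psi\left(\frac{|f|}{t}\right)uv^r
\end{equation}
and
\begin{equation}\label{eq:T}
uv^r\left(\left\{x\in\R^n: \frac{M_\Phi(fv)(x)}{M_\Phi v(x)}>t\right\}\right)\leq C\int_{\R^n}\Psi\left(\frac{|f|}{t}\right)uv^r,
\end{equation}
with $C$ independent of $f$ and of $t>0$. Points where $M_\Phi v=\infty$ are not counted in \eqref{eq:T}.

Let $\mathfrak F_r$ be the class of submultiplicative Young functions of lower type $r$ such that $\Phi(t)\leq C_0t^r(\log t)^\delta$ for large $t$ and some $\delta\geq0$. For $\Psi=\Phi\in\mathfrak F_r$, inequality \eqref{eq:S} was stated by Berra, Carena and Pradolini \cite{BCP} when $u,v^r\in A_1$. Berra \cite{B22} then stated \eqref{eq:S} and \eqref{eq:T} for $u\in A_1$ and $v^r\in A_\infty$. In the corrigendum \cite{Bcorr} he pointed out that a limiting argument used in both papers is incorrect, and proved the inequalities with the larger function
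\begin{equation}\label{eq:corr}
\Psi(t)=\Phi(t)\,(1+\log^+\Phi(t))^{\delta/\varepsilon},
\end{equation}
where $\varepsilon>0$ must be small in terms of the weights. Whether this loss is necessary is not decided there.

\medskip

Our main result describes all the admissible pairs $(\Phi,\Psi)$, with no a priori assumption on them. Throughout the paper we write
\[\phi(t)=\frac{\Phi(t)}{t^r},\qquad \psi(t)=\frac{\Psi(t)}{t^r},\]
and we consider the following conditions.
\begin{enumerate}
\item[(C1)] For every $K>1$ there is $C$ such that $\phi(s)\leq C\psi(t)$ whenever $s\geq 1$ and $s^{1/K}\leq t\leq s^K$.
\item[(C2)] For every $\varepsilon>0$ there is $C$ such that $\phi(t)\leq Ct^\varepsilon$ for $t\geq1$.
\item[(C3)] For every $\varepsilon>0$ there is $c>0$ such that $\psi(t)\geq ct^\varepsilon$ for $0<t\leq1$.
\end{enumerate}

\begin{teo}\label{teo:main}
Let $r\geq1$ and let $\Phi$ and $\Psi$ be Young functions.
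\begin{enumerate}[\rm (a)]
\item Inequality \eqref{eq:T} holds for all $u\in A_1$ and $v^r\in A_\infty$ if and only if {\rm(C1)} and {\rm(C2)} hold.
\item Inequality \eqref{eq:S} holds for all $u\in A_1$ and $v^r\in A_\infty$ if and only if {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold.
\end{enumerate}
In both cases the conditions are already necessary if we only take $u=1$ and $v(x)=\min\{1,|x|^b\}$ with $b>-n/r$.
\end{teo}

When $\Psi=\Phi$ the answer is simpler, and it decides the statements in \cite{BCP} and \cite{B22}.

\begin{coro}\label{coro:diag}
Let $r\geq1$ and $\Psi=\Phi$.
\begin{enumerate}[\rm (a)]
\item Inequality \eqref{eq:T} holds for all $u\in A_1$ and $v^r\in A_\infty$ if and only if
\begin{equation}\label{eq:D}
\phi(s)\approx\phi(t)\qquad\text{for } 1\leq t\leq s\leq t^2 .
\end{equation}
For \eqref{eq:S} the characterization is \eqref{eq:D} together with {\rm(C3)}.
\item If $\Phi\in\mathfrak F_r$, each of the two inequalities holds for all these weights if and only if $\Phi(t^2)\leq Ct^r\Phi(t)$ for $t\geq1$. Otherwise both fail for $u=1$ and some $v$ with $v^r\in A_1$.
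\item There exists $\Phi\in\mathfrak F_r$ for which both inequalities fail.
\end{enumerate}
\end{coro}

In particular, there is no loss for the functions $\Phi(t)=t^r(1+\log^+t)^\delta$. For them we can also compute the best constant.

\begin{teo}\label{teo:sharp}
Let $r\geq1$, $\delta\geq0$, $1\leq q<\infty$ and $\Phi(t)=\Psi(t)=t^r(1+\log^+t)^\delta$. Let $\mathcal C_q(U,V)$ be the smallest constant for which \eqref{eq:S} holds whenever $[u]_{A_1}\leq U$ and $[v^r]_{A_q}\leq V$. There is $c_0=c_0(q)$ such that, for all $U,V\geq c_0$,
\[\mathcal C_q(U,V)\approx
\begin{cases}
U^2V^{1+\delta}\,(U+\log V)^\delta & \text{if } q>1,\\[2pt]
UV^{1+\delta}\left(U+\min\{U,\log V\}(\log V)^\delta\right) & \text{if } q=1.
\end{cases}\]
The implicit constants depend only on $n$, $r$, $\delta$ and $q$.
\end{teo}

Taking $r=1$ and $\delta=0$, we see that \eqref{eq:sawyer} holds with
\[C=C_{n,q}\,[u]_{A_1}^2[v]_{A_q},\qquad 1\leq q<\infty,\]
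and that this is optimal in the two characteristics simultaneously. For $q=1$ this gives the sharp form of Sawyer's inequality and disproves the conjecture in \cite{OPR}.

As in \cite{LOP}, we sort the Calder\'on-Zygmund cubes by comparing their level with the average of $v^r$. However, we do not use the principal cubes of \cite{MW,Sawyer,LOP,B22}. We prove a packing estimate in which the size of $u$ plays no role, and then integrate it over the level sets of $u$, as in the usual proof of the Carleson embedding theorem. The Young functions enter only through an estimate on a single cube. Our extremal weights have a singularity in each of many dyadic annuli, as do those in \cite{LLOR}.

\medskip

As an application we consider the generalized fractional maximal operator
\[M_{\gamma,\Phi}f(x)=\sup_{Q\ni x}|Q|^{\gamma/n}\|f\|_{\Phi,Q}.\]
The following endpoint estimate is the one announced in \cite{B22}. In \cite{Bcorr} it was proved with additional logarithmic factors depending on the weights.

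\begin{teo}\label{teo:frac}
Let $\Phi(t)=t^r(1+\log^+t)^\delta$ with $r\geq1$ and $\delta\geq0$. Let $0<\gamma<n/r$, $1/\tilde r=1/r-\gamma/n$ and $\nu=\delta\tilde r/r$. If $u\in A_1$ and $v^{\tilde r}\in A_\infty$, then for every $t>0$
\[uv^{\tilde r}\left(\left\{x\in\R^n:\frac{M_{\gamma,\Phi}(fv)(x)}{v(x)}>t\right\}\right)\leq C\varphi\left(\int_{\R^n}\Phi_\gamma\left(\frac{|f|}{t}\right)\Theta(u^{1/\tilde r}v)\right),\]
where $\varphi(t)=t^{\tilde r/r}(1+\log^+t)^\nu$, $\Phi_\gamma(t)=t^r(1+\log^+t)^\nu$ and $\Theta(t)=t^r(1+\log^+(1/t))^\nu$.
\end{teo}

\begin{obs}
We add some comments on the scope of Theorem~\ref{teo:main}.
\begin{itemize}
\item For every $\Phi\in\mathfrak F_r$ one can take $\Psi(t)=t^r(1+\log^+t)^\delta$, with the exponent $\delta$ from the definition of the class. This improves \eqref{eq:corr}, and the choice does not depend on the weights.
\item Neither submultiplicativity nor lower type $r$ is needed. For example, if $r>1$ then \eqref{eq:S} holds with $\Psi=\Phi$ for any Young function equivalent to $t^r(\log(e+t))^{\delta}$, with $\delta$ of either sign.
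\item The function $t(1+\log^+t)^m$ is the one attached to commutators of order $m$. For these operators, mixed inequalities with $u\in A_1$ and $v\in A_\infty$ are treated through extrapolation by Ombrosi and Rivera-R\'ios \cite{ORR}, and we do not consider them here.
\end{itemize}
\end{obs}

In \S~\ref{sec:prelim} we fix the notation and recall some known facts. The single-cube estimates and the packing argument are in \S~\ref{sec:aux}. Theorem~\ref{teo:main} and Corollary~\ref{coro:diag} are proved in \S~\ref{sec:main}, Theorem~\ref{teo:sharp} in \S~\ref{sec:sharp} and Theorem~\ref{teo:frac} in \S~\ref{sec:appl}.

\section{Preliminaries and definitions}\label{sec:prelim}

We write $A\lesssim B$ if $A\leq CB$ for an inessential constant $C$, and $A\approx B$ if $A\lesssim B\lesssim A$. Cubes have sides parallel to the axes, and $\avg{g}_Q$ is the average of $g$ over $Q$. It is convenient to use the norm $|x|=\max_i|x_i|$ on $\R^n$.

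A \emph{weight} is a locally integrable function that is positive almost everywhere. We set
\[[w]_{A_1}=\sup_Q\frac{\avg{w}_Q}{\inf_Qw},\qquad [w]_{A_q}=\sup_Q\,\avg{w}_Q\avg{w^{-1/(q-1)}}_Q^{q-1}\quad(1<q<\infty),\]
where $\inf_Q$ is the essential infimum. The class $A_q$ consists of the weights with $[w]_{A_q}<\infty$, and $A_\infty=\bigcup_qA_q$. We shall use the elementary inequalities (see \cite{Grafakos})
\begin{equation}\label{eq:Aq}
\left(\frac{|E|}{|Q|}\right)^q\leq[w]_{A_q}\frac{w(E)}{w(Q)}\quad(E\subseteq Q),\qquad [w_1w_2^{1-q}]_{A_q}\leq[w_1]_{A_1}[w_2]_{A_1}^{q-1}.
\end{equation}
We also need the sharp reverse H\"older inequality of Hyt\"onen and P\'erez \cite{HP}, in the following form. There is a dimensional constant $c_n\geq2$ such that, if $1\leq q<\infty$ and $[w]_{A_q}\leq V$, then
\begin{equation}\label{eq:RH}
\avg{w^\sigma}_Q^{1/\sigma}\leq2\avg{w}_Q\quad\text{for every cube } Q,\quad\text{where }\frac1\sigma=1-\frac1{c_nV}.
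\end{equation}

A \emph{Young function} is a convex and strictly increasing function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. It is \emph{submultiplicative} if $\Phi(st)\lesssim\Phi(s)\Phi(t)$ for all $s,t>0$, and it has \emph{lower type} $r$ if $\phi(t)\lesssim\phi(s)$ for $0<t\leq s$. The Luxemburg averages and the associated maximal operator are
\[\|g\|_{\Phi,Q}=\inf\left\{\lambda>0:\avg{\Phi(|g|/\lambda)}_Q\leq1\right\},\qquad M_\Phi g(x)=\sup_{Q\ni x}\|g\|_{\Phi,Q}.\]
Thus $\|\cdot\|_{\Phi,Q}$ is a norm, and $\|g\|_{\Phi,Q}>\lambda$ if and only if $\int_Q\Phi(|g|/\lambda)>|Q|$. For $E\subseteq Q$ we have
\begin{equation}\label{eq:char}
\|\chi_E\|_{\Phi,Q}=1/\Phi^{-1}(|Q|/|E|).
\end{equation}
By convexity, for any cubes $P$ and $Q$,
\begin{equation}\label{eq:compare}
\|g\chi_P\|_{\Phi,Q}\leq\max\{1,|P|/|Q|\}\,\|g\|_{\Phi,P}.
\end{equation}
Jensen's inequality and the differentiation theorem give
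\begin{equation}\label{eq:jensen}
|g|\leq\Phi^{-1}(1)M_\Phi g\quad\text{almost everywhere.}
\end{equation}

Finally, there is a family of at most $3^n$ dyadic grids such that every cube $Q$ is contained in a cube of one of them whose side is at most six times that of $Q$ (see \cite{HP}). If $M_{\Phi,\mathcal D}$ is the maximal operator restricted to the cubes of $\mathcal D$, then \eqref{eq:compare} yields
\begin{equation}\label{eq:dyadic}
M_\Phi g\leq6^n\max_{\mathcal D}M_{\Phi,\mathcal D}\,g,
\end{equation}
where the maximum is taken over these grids.

\section{Auxiliary results}\label{sec:aux}

From now on $w$ stands for $v^r$. We start with two consequences of (C1).

\begin{lema}\label{lema:C1}
Assume {\rm(C1)}.
\begin{enumerate}[\rm (i)]
\item Given $K>1$ and $0<c<1$, we have $\phi(s)\lesssim\psi(t)$ for $s\geq1$ and $cs^{1/K}\leq t\leq s^K/c$.
\item If {\rm(C3)} also holds, then for every $\varepsilon>0$ we have $\psi(t)\gtrsim\min\{t,1/t\}^\varepsilon$ for $t>0$.
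\end{enumerate}
\end{lema}

\begin{proof}
For large $s$, the range in (i) is contained in the range of (C1) with parameter $2K$. The remaining pairs $(s,t)$ lie in a compact subset of $(0,\infty)^2$, and $\phi,\psi$ are continuous and positive. For (ii), note that if $t\geq1$ then $\psi(t)\gtrsim\phi(t^{1/K})\geq\Phi(1)t^{-r/K}$ for every $K>1$.
\end{proof}

The next lemma takes the place of Claims 1 and 3 in \cite{B22}. The idea is to discard the points at which $w$ is far from its average, when compared with the size of the integrand.

\begin{lema}\label{lema:local}
Assume {\rm(C1)}, {\rm(C2)} and {\rm(C3)}. Let $w=v^r\in A_\infty$ and $\varepsilon>0$. There is a constant $C$ with the following property. If $f\geq0$, $\|fv\|_{\Phi,Q}^r>\lambda>0$ and $\rho=\avg{w}_Q/\lambda$, then
\[\lambda|Q|\leq C\max\{\rho,1/\rho\}^\varepsilon\int_Q\Psi(f)w.\]
\end{lema}

\begin{proof}
Put $\tau=\max\{\rho,1/\rho\}$ and consider the functions $y=w/\avg{w}_Q$ and $s=fv\lambda^{-1/r}$. Then
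\begin{equation}\label{eq:sy}
s^r=f^r\rho y,\qquad \lambda\Phi(s)=\phi(s)f^rw,\qquad \int_Q\Phi(s)>|Q|.
\end{equation}
Since $w\in A_\infty$, there are $\sigma>1$, $\sigma_1>0$ and $C_0$, independent of $Q$, such that $\avg{y^\sigma+y^{-\sigma_1}}_Q\leq C_0$. Let
\[Z=\{x\in Q: 2C_0\Phi(s)>y^\sigma+y^{-\sigma_1}\}.\]
The integral of $\Phi(s)$ over $Q\setminus Z$ is at most $|Q|/2$, so \eqref{eq:sy} gives
\begin{equation}\label{eq:Z}
\lambda|Q|\leq2\int_Z\phi(s)f^rw.
\end{equation}
It is therefore enough to show that $\phi(s)\lesssim\tau^\varepsilon\psi(f)$ on $Z$.

On $Z$ we have $s\geq\Phi^{-1}(1/(2C_0))>0$. Fix $\alpha\in(1/\sigma,1)$. By (C2) we have $\Phi(s)\lesssim s^{r\sigma\alpha}$ on $Z$, whence $y\lesssim s^{r\alpha}$ and $1/y\lesssim s^{r\sigma\alpha/\sigma_1}$. Since $f=s(\rho y)^{-1/r}$, we obtain
\begin{equation}\label{eq:range}
s^{1-\alpha}\tau^{-1/r}\lesssim f\lesssim s^{L}\tau^{1/r},\qquad L=1+\sigma\alpha/\sigma_1.
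\end{equation}

If $\tau^{1/r}\leq s^{(1-\alpha)/2}$, then $s\geq1$ and $s^{(1-\alpha)/2}\lesssim f\lesssim s^{L+1}$. In this case Lemma~\ref{lema:C1}(i) gives $\phi(s)\lesssim\psi(f)$.

Otherwise $1\lesssim s\leq\tau^{2/(r(1-\alpha))}$, and \eqref{eq:range} shows that $\max\{s,f,1/f\}\lesssim\tau^N$ for some $N$ depending only on $r$, $\alpha$ and $L$. We use (C2) and Lemma~\ref{lema:C1}(ii) with the exponent $\varepsilon/(2N)$ and get $\phi(s)\lesssim\tau^{\varepsilon/2}$ and $\psi(f)\gtrsim\tau^{-\varepsilon/2}$. This proves the estimate in both cases.
\end{proof}

For the logarithmic scale we need a quantitative version.

\begin{lema}\label{lema:localq}
Let $\Phi(t)=t^r(1+\log^+t)^\delta$ with $\delta\geq0$, and let $[w]_{A_q}\leq V$. If $f\geq0$, $\|fv\|_{\Phi,Q}^r>\lambda>0$ and $\rho=\avg{w}_Q/\lambda$, then
\[\lambda|Q|\leq C_{n,r,\delta}\,V^\delta\left(1+\log^+(\rho V^\delta)\right)^\delta\int_Q\Phi(f)w.\]
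\end{lema}

\begin{proof}
The case $\delta=0$ is trivial, so let $\delta>0$. Define $s$ and $y$ as before, and put $N=c_nV$ and $1/\sigma=1-1/N$. By \eqref{eq:RH} we have $\avg{y^\sigma}_Q\leq4$. Hence \eqref{eq:Z} holds with $Z=\{x\in Q:8\Phi(s)>y^\sigma\}$, and it suffices to prove that
\begin{equation}\label{eq:logs}
1+\log^+s\lesssim V(1+\log^+f)\left(1+\log^+(\rho V^\delta)\right)\quad\text{on } Z.
\end{equation}
We may assume that $L=\log s^r$ is positive. On $Z$ we have $\sigma\log y\leq\log8+L+\delta\log(1+L)$. Since $L=\log(f^r\rho)+\log y$, it follows that
\[\frac LN\leq\log(f^r\rho)+\log8+\delta\log(1+L).\]
The inequality $\log x\leq x$ gives $\delta\log(1+L)\leq\frac{1+L}{2N}+\delta\log(2N\delta)$. Therefore $L/(2N)\leq\log(f^r\rho V^\delta)+C$, which implies \eqref{eq:logs}.
\end{proof}

The following proposition turns estimates on single cubes into mixed inequalities. Let $\kappa=(2\cdot12^n)^r$. Given $1\leq q<\infty$, define for $j\in\mathbb Z$
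\[\theta_j=\begin{cases}2^j&\text{if } j<0,\\ 2^{-j/(q-1)}&\text{if } j\geq0\text{ and } q>1,\\ 0&\text{if } j\geq0\text{ and } q=1.\end{cases}\]

\begin{propo}\label{propo:packing}
Let $\Phi$ be a Young function, $[u]_{A_1}\leq U$, $[w]_{A_q}\leq V$ and $p=c_nU$. Let $g,F\geq0$ be measurable functions and let $\{\Gamma_j\}_{j\in\mathbb Z}$ be positive numbers. Suppose that
\begin{equation}\label{eq:hyp}
\lambda|Q|\leq\Gamma_j\int_QFw\quad\text{whenever}\quad\|g\|_{\Phi,Q}^r>\lambda>0\ \text{ and }\ 2^j\leq\frac{\avg{w}_Q}{\kappa V\lambda}<2^{j+1}.
\end{equation}
Then
\[uw(\{M_\Phi g>v\})\leq C_{n,r,q}\,UV\Big(\sum_{j\in\mathbb Z}\theta_j^{1/p}\Gamma_j\Big)\int_{\R^n}Fuw.\]
\end{propo}

\begin{proof}
Condition \eqref{eq:hyp} is preserved if we make $g$ smaller. By monotone convergence we may thus assume that $g$ is bounded and has compact support. In view of \eqref{eq:dyadic}, we only need to estimate the measure of $\Omega=\{6^nM_{\Phi,\mathcal D}\,g>v\}$ for a fixed grid $\mathcal D$.

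Let $a=2^{n+1}$ and $\Omega_k=\{M_{\Phi,\mathcal D}\,g>a^k\}$ for $k\in\mathbb Z$. This set is the union of the maximal cubes $Q\in\mathcal D$ with $\|g\|_{\Phi,Q}>a^k$, which we call the cubes of level $k$. By maximality and \eqref{eq:compare} they satisfy $a^k<\|g\|_{\Phi,Q}\leq2^na^k$, so a cube cannot have two levels. Let $\mathcal S$ be the family of the cubes of all levels. For $Q$ of level $k$ we define
\[\lambda_Q=a^{kr},\qquad E_Q=Q\setminus\Omega_{k+1},\qquad G_Q=\{x\in E_Q:w(x)<\kappa\lambda_Q\}.\]
The sets $E_Q$ are pairwise disjoint. Adding over the cubes of level $k+1$ inside $Q$ and using convexity, we get
\[|Q\cap\Omega_{k+1}|\leq\int_Q\Phi\left(\frac g{a^{k+1}}\right)\leq\frac12\int_Q\Phi\left(\frac g{2^na^k}\right)\leq\frac{|Q|}2,\]
so $|E_Q|\geq|Q|/2$. Each point of $\Omega$ lies in some $E_Q$, and at such a point $v<6^na^{k+1}$. Since $\kappa=(6^na)^r$, this means that $\Omega\subseteq\bigcup_{Q\in\mathcal S}G_Q$.

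Write $u_Q=\inf_Qu$. By H\"older's inequality, \eqref{eq:RH} applied to $u$, and the bound $w<\kappa\lambda_Q$ on $G_Q$, we have
\begin{equation}\label{eq:holder}
\int_{G_Q}uw\leq\Big(\int_Qu^{p'}\Big)^{1/p'}\Big(\int_{G_Q}w^p\Big)^{1/p}\leq2\kappa U\,u_Q\,\beta_Q,
\end{equation}
where $\beta_Q=(\lambda_Q|Q|)^{1/p'}w(G_Q)^{1/p}$.

Let $\mathcal S_j$ consist of the cubes $Q\in\mathcal S$ with $2^j\leq\avg{w}_Q/(\kappa V\lambda_Q)<2^{j+1}$. We shall prove that every finite family $\mathcal F\subseteq\mathcal S_j$ satisfies
\begin{equation}\label{eq:pack}
\sum_{Q\in\mathcal F}\beta_Q\lesssim V\theta_j^{1/p}\,\Gamma_j\int_{\bigcup\mathcal F}Fw.
\end{equation}
Let $X$ be the sum of $\lambda_R|R|$ over the maximal cubes $R$ of $\mathcal F$. These cubes are disjoint, so \eqref{eq:hyp} and the definition of $\mathcal S_j$ give
\[X\leq\Gamma_j\int_{\bigcup\mathcal F}Fw,\qquad w\Big(\bigcup\mathcal F\Big)\leq2^{j+1}\kappa VX.\]
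By \eqref{eq:Aq} we have $w(Q)\leq2^qVw(E_Q)$. Consequently
\begin{equation}\label{eq:sum1}
\sum_{Q\in\mathcal F}\lambda_Q|Q|\leq\frac1{2^j\kappa V}\sum_{Q\in\mathcal F}w(Q)\leq\frac{2^q}{2^j\kappa}\,w\Big(\bigcup\mathcal F\Big)\leq2^{q+1}VX.
\end{equation}
We also have
\begin{equation}\label{eq:sum2}
\sum_{Q\in\mathcal F}w(G_Q)\lesssim V\theta_jX.
\end{equation}
Indeed, if $j<0$ we just bound the sum by $w(\bigcup\mathcal F)$, since the sets $G_Q$ are disjoint. If $j\geq0$ and $q=1$, then $w\geq\avg{w}_Q/V\geq\kappa\lambda_Q$ almost everywhere in $Q$, so $|G_Q|=0$. If $j\geq0$ and $q>1$, Chebyshev's inequality gives
\[\frac{|G_Q|}{|Q|}\leq(\kappa\lambda_Q)^{1/(q-1)}\avg{w^{-1/(q-1)}}_Q\leq\left(\frac{\kappa V\lambda_Q}{\avg{w}_Q}\right)^{1/(q-1)}\leq\theta_j.\]
Thus $w(G_Q)\leq\kappa\theta_j\lambda_Q|Q|$, and \eqref{eq:sum2} follows from \eqref{eq:sum1}. Now \eqref{eq:sum1}, \eqref{eq:sum2} and H\"older's inequality for sums prove \eqref{eq:pack}.

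To finish, fix a finite family $\mathcal F\subseteq\mathcal S_j$ and apply \eqref{eq:pack} to $\mathcal F_s=\{Q\in\mathcal F:u_Q>s\}$ for each $s>0$. Up to a null set, the cubes of $\mathcal F_s$ are contained in $\{u>s\}$. Hence
\begin{align*}
\sum_{Q\in\mathcal F}u_Q\beta_Q=\int_0^\infty\sum_{Q\in\mathcal F_s}\beta_Q\,ds
&\lesssim V\theta_j^{1/p}\,\Gamma_j\int_0^\infty\int_{\{u>s\}}Fw\,dx\,ds\\
&=V\theta_j^{1/p}\,\Gamma_j\int_{\R^n}Fuw.
\end{align*}
We let $\mathcal F$ increase to $\mathcal S_j$, add over $j$ and use \eqref{eq:holder}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

By homogeneity we may always take $t=1$ and $f\geq0$ in \eqref{eq:S} and \eqref{eq:T}. This leaves the letter $t$ free for other uses.

\begin{proof}[Proof of Theorem~\ref{teo:main}]
We begin with the sufficiency in (b). Choose $q>1$ such that $w\in A_q$, and let $U=[u]_{A_1}$, $V=[w]_{A_q}$ and $p=c_nU$. Fix $0<\varepsilon<p^{-1}\min\{1,1/(q-1)\}$. By Lemma~\ref{lema:local}, condition \eqref{eq:hyp} holds with $g=fv$, $F=\Psi(f)$ and $\Gamma_j=C2^{\varepsilon|j|}$. The series $\sum_j\theta_j^{1/p}\Gamma_j$ converges, so Proposition~\ref{propo:packing} gives \eqref{eq:S}.

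For the sufficiency in (a) we use a truncation, as in \cite{B22}. Let $f_1=f\chi_{\{f>1/2\}}$ and $c=2\Phi^{-1}(1)$. Since $M_\Phi(fv)\leq M_\Phi(f_1v)+\frac12M_\Phi v$, inequality \eqref{eq:jensen} shows that, up to a null set,
\[\{M_\Phi(fv)>M_\Phi v\}\subseteq\{M_\Phi(cf_1v)>v\}.\]
The Young function $\widetilde\Psi(t)=\Psi(t/c)+t$ satisfies (C3), and the pair $(\Phi,\widetilde\Psi)$ satisfies (C1) by Lemma~\ref{lema:C1}(i). So we can apply (b) to this pair. By convexity $\Psi(t)\geq2\Psi(1/2)t$ for $t\geq1/2$, hence $\widetilde\Psi(cf_1)\lesssim\Psi(f)$. This proves \eqref{eq:T}.

\medskip

We turn to the necessity. The weights $v=\min\{1,|x|^b\}$ are admissible: $w\in A_1$ if $-n/r<b\leq0$, while for $b>0$ the weight $w$ is a negative power of $\max\{1,|x|^{-n/2}\}\in A_1$. By \eqref{eq:jensen}, either of \eqref{eq:S} and \eqref{eq:T} with $u=1$ implies
\begin{equation}\label{eq:N}
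w(\{M_\Phi(fv)>\eta M_\Phi v\})\lesssim\int_{\R^n}\Psi(f)w,\qquad\eta=\max\{1,\Phi^{-1}(1)\}.
\end{equation}
We shall use the following two claims, which are proved below.

\begin{afirmacion}\label{af:peak}
Let $0<b<n/r$ and assume \eqref{eq:N} for $v=\min\{1,|x|^{-b}\}$. Then $\Phi(t)\lesssim t^{n/b}$ for $t\geq1$. Moreover, given $L\geq1$ there is $C_*$ such that $\phi(s)\lesssim\psi(t)$ whenever $0<t\leq Ls$ and $(C_*s/t)^{n/b}\leq\Phi(s)$.
\end{afirmacion}

\begin{afirmacion}\label{af:trough}
Let $K>1$ and assume \eqref{eq:N} for $v=\min\{1,|x|^{2nK}\}$. Then there is $L\geq1$ such that $\phi(s)\lesssim\psi(t)$ whenever $s$ is large and $Ls\leq t\leq s^K$.
\end{afirmacion}

Condition (C2) follows from Claim~\ref{af:peak}, since $n/b$ can be any number greater than $r$. Claim~\ref{af:trough} with $s=t^{1/K}$ gives $\psi(t)\gtrsim t^{-r/K}$ for large $t$. As $K$ is arbitrary, for each $\varepsilon>0$ we have
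\begin{equation}\label{eq:psilow}
\psi(t)\gtrsim t^{-\varepsilon},\qquad t\geq1.
\end{equation}

Let us prove (C1) for a given $K$. By compactness it suffices to consider large $s$, and by Claim~\ref{af:trough} only the range $s^{1/K}\leq t\leq Ls$ is left. Choose $b<n/r$ so close to $n/r$ that $(1-1/K)n/b=r-\varepsilon$ with $\varepsilon>0$. If $(C_*s/t)^{n/b}\leq\Phi(s)$, then Claim~\ref{af:peak} applies. If not, then $\Phi(s)\lesssim s^{r-\varepsilon}$, and by \eqref{eq:psilow}
\[\phi(s)\lesssim s^{-\varepsilon}\lesssim t^{-\varepsilon}\lesssim\psi(t).\]

It remains to deduce (C3) from \eqref{eq:S}. Let $v=\min\{1,|x|^b\}$ with $b>0$, and let $f=t\chi_{\{|x|\leq1\}}$ with $0<t\leq1$. Then $M_\Phi(fv)\geq ct$ on $\{|x|\leq1\}$, where $0<c\leq1$ does not depend on $t$. Thus $M_\Phi(fv)>v$ on the set $\{|x|^b<ct\}$, whose $w$-measure is comparable to $t^{r+n/b}$. It follows that $\Psi(t)\gtrsim t^{r+n/b}$ for each $b>0$, which is (C3).
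\end{proof}

We now prove the claims. We write $Q_R=\{|x|\leq R\}$ and $S_R=Q_R\setminus Q_{R/2}$.

\begin{proof}[Proof of Claim~\ref{af:peak}]
Let $R\geq4$ and $\Lambda=\|v\|_{\Phi,Q_R}$. Note that $\Lambda\gtrsim R^{-b}$ and $w(S_R)\approx R^{n-br}$. Outside $Q_{R/4}$ we have $v\lesssim R^{-b}\lesssim\Lambda$. Also, a cube that meets both $S_R$ and $Q_{R/4}$ has measure at least $8^{-n}|Q_R|$. By \eqref{eq:compare}, it follows that $M_\Phi v\leq C_1\Lambda$ on $S_R$, with $C_1$ independent of $R$.

Let $E=\{x\in Q_R:v(x)>\Phi^{-1}(1)\Lambda/2\}$. Then $\|v\chi_E\|_{\Phi,Q_R}\geq\Lambda/2$ by the triangle inequality. So for $f=4\eta C_1\chi_E$ the set in \eqref{eq:N} contains $S_R$. Since $|x|\lesssim\Lambda^{-1/b}$ on $E$, we obtain
\[R^{n-br}\lesssim w(E)\lesssim\Lambda^{-(n-br)/b},\]
that is, $\Lambda\lesssim R^{-b}$. Now $v=1$ on $Q_1$, so \eqref{eq:char} gives $1/\Phi^{-1}(R^n)\leq\Lambda\lesssim R^{-b}$. This is the first assertion. We have also proved that $M_\Phi v\leq C_2R^{-b}$ on $S_R$.

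Let $C_*=\max\{2\eta C_2,4^bL\}$. Given $s$ and $t$ as in the statement, put $R=(C_*s/t)^{1/b}$. Then $R\geq4$ and $R^n\leq\Phi(s)$, so we can choose $E\subseteq Q_1$ with $|E|=|Q_R|/\Phi(s)$. For $f=t\chi_E$ we have
\[\|fv\|_{\Phi,Q_R}=t/s=C_*R^{-b}>\eta M_\Phi v\quad\text{on } S_R.\]
Thus \eqref{eq:N} gives $R^{n-br}\lesssim\Psi(t)R^n/\Phi(s)$. Since $R^{br}\approx(s/t)^r$, this says that $\phi(s)\lesssim\psi(t)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{af:trough}]
Let $b=2nK$ and $L=2^{b+1}\eta/\Phi^{-1}(1)$. Note that $M_\Phi v\leq1/\Phi^{-1}(1)$ everywhere. Given $Ls\leq t\leq s^K$, put $R=(Ls/t)^{1/b}\leq1$. Then $R^n\geq t^{-n/b}\geq s^{-1/2}$, whereas $\Phi(s)\geq\Phi(1)s$. If $s$ is large, we can therefore choose $E\subseteq S_R$ with $|E|=|Q_1|/\Phi(s)$. On $E$ we have $(R/2)^b\leq v\leq R^b$. For $f=t\chi_E$ we get
\[\|fv\|_{\Phi,Q_1}\geq\frac{t(R/2)^b}{s}=2^{-b}L>\eta M_\Phi v.\]
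By \eqref{eq:N}, $w(Q_1)\lesssim\Psi(t)R^{br}/\Phi(s)$. Once more, this says that $\phi(s)\lesssim\psi(t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:diag}]
(a) When $\psi=\phi$, condition (C1) with $K=2$ is the same as \eqref{eq:D}. Iterating \eqref{eq:D} we obtain (C1) for every $K$. We also obtain $\phi(t)\lesssim(\log(e+t))^N$ for $t\geq1$ and some $N$, so (C2) holds.

(b) Since $\Phi$ has lower type $r$, condition \eqref{eq:D} reduces to $\phi(t^2)\lesssim\phi(t)$ for $t\geq1$, which is the stated inequality. Condition (C3) is automatic, because submultiplicativity gives $\Phi(t)\gtrsim1/\Phi(1/t)\gtrsim t^r(\log(e/t))^{-\delta}$ for $t\leq1$. Suppose now that \eqref{eq:S} or \eqref{eq:T} holds for $u=1$ and $v=\min\{1,|x|^{-b}\}$ with $b=3n/(4r)$, so that $v^r\in A_1$. For large $t$ we have $(C_*t)^{4r/3}\leq\Phi(t^2)$, since $\Phi(t^2)\gtrsim t^{2r}$. Claim~\ref{af:peak} with $s=t^2$ then gives $\phi(t^2)\lesssim\phi(t)$.

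(c) Let $x_j=2^jj!$ for $j\geq1$. Define a continuous nondecreasing function $h$ on $[0,\infty)$ as follows. It equals $1$ on $[0,x_2]$. For $j\geq2$ it grows linearly from $(j-1)!$ to $j!$ on $[x_j,2x_j]$, and it is constant on $[2x_j,x_{j+1}]$. Clearly $h(x)\leq1+x$. Let us check that
\begin{equation}\label{eq:h}
h(x+y)\leq2h(x)h(y).
\end{equation}
Assume $y\leq x$. There is nothing to prove unless $[x,2x]$ meets some interval $[x_j,2x_j]$ with $j\geq2$. In that case $[x,2x]\subseteq[2x_{j-1},x_{j+1}]$, where $(j-1)!\leq h\leq j!$ and the slope of $h$ is at most $j!/x_j$. If $y\leq x_j/j$, then $h(x+y)\leq h(x)+(j-1)!\leq2h(x)$. If $y>x_j/j=2x_{j-1}$, then $h(y)\geq(j-1)!\geq j/2$, and so $h(x+y)\leq jh(x)\leq2h(x)h(y)$.

The function $\Phi(t)=\int_0^ts^{r-1}h(\log^+s)\,ds$ is a Young function, and \eqref{eq:h} shows that $\Phi(t)\approx t^rh(\log^+t)$. Hence $\Phi$ is submultiplicative, has lower type $r$ and satisfies $\phi(t)\lesssim\log t$ for $t\geq e$. That is, $\Phi\in\mathfrak F_r$. However, for $t_j=e^{x_j}$ we have $\phi(t_j^2)/\phi(t_j)\approx j$, and (b) applies.
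\end{proof}

\section{Sharp constants}\label{sec:sharp}

In this section $\Phi(t)=t^r(1+\log^+t)^\delta$, and implicit constants depend only on $n$, $r$, $\delta$ and $q$. We first describe the extremal weights, which are defined on $\R$.

For $k\geq1$ let $I_k=[2^k,2^{k+1})$. Put $d(x)=\big|2^{1-k}|x|-3\big|$ if $|x|\in I_k$, and $d(x)=1$ if $|x|<2$. Thus $d$ vanishes at the center of $I_k$ and equals $1$ at its endpoints. Given a sequence $\epsilon=\{\epsilon_k\}\subseteq[0,1]$, let $d_\epsilon(x)=\max\{d(x),\epsilon_k\}$ if $|x|\in I_k$, and $d_\epsilon(x)=1$ if $|x|<2$.

\begin{lema}\label{lema:weights}
Let $0\leq\alpha,\beta<1$ and $\omega(x)=|x|^{-\alpha}d_\epsilon(x)^{-\beta}$. Then $[\omega]_{A_1}\leq C(1-\alpha)^{-1}(1-\beta)^{-1}$, where $C$ is an absolute constant.
\end{lema}

\begin{proof}
Let $J$ be an interval and $T=\sup_J|x|$. If $|J|\geq T/10$, we use that $\inf_J\omega\geq T^{-\alpha}$ and that
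\[\int_{-T}^T\omega\leq\frac{2T^{1-\alpha}}{1-\alpha}+\frac2{1-\beta}\sum_{2^k\leq T}2^{k(1-\alpha)}\leq\frac{CT^{1-\alpha}}{(1-\alpha)(1-\beta)}.\]

If $|J|<T/10$, we may assume by symmetry that $J\subseteq[9T/10,T]$, so $|x|^{-\alpha}$ is comparable to a constant on $J$. If $J\subseteq(0,2)$, or if $J$ contains some point $2^k$ with $k\geq1$, then $1/2\leq d_\epsilon\leq1$ on $J$ and we are done. Otherwise $J\subseteq I_k$ for some $k$. On $I_k$ the function $d_\epsilon^{-\beta}$ is a multiple of $|x-3\cdot2^{k-1}|^{-\beta}$, possibly truncated from above. This power weight has $A_1$ constant at most $C/(1-\beta)$, and truncation does not increase the $A_1$ constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:sharp}]
Denote by $\mathcal B_q(U,V)$ the expression in the statement, and let $U,V\geq4$. By Lemma~\ref{lema:localq}, condition \eqref{eq:hyp} holds with $g=fv$, $F=\Phi(f)$ and
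\[\Gamma_j=CV^\delta\left(1+\log^+(2^jV^{1+\delta})\right)^\delta.\]
Proposition~\ref{propo:packing} gives
\[\mathcal C_q(U,V)\lesssim UV^{1+\delta}\sum_{j\in\mathbb Z}\theta_j^{1/(c_nU)}\left(1+\log^+(2^jV^{1+\delta})\right)^\delta.\]
If $q>1$, the sum is bounded by a multiple of
\[\sum_{j\in\mathbb Z}2^{-c|j|/U}(|j|+\log V)^\delta\lesssim U(U+\log V)^\delta,\]
where $c=c(n,q)>0$. If $q=1$, only negative indices appear. Those with $2^jV^{1+\delta}\leq1$ contribute $O(U)$. There are $O(\log V)$ other indices, and they contribute $O(\min\{U,\log V\}(\log V)^\delta)$. In both cases $\mathcal C_q(U,V)\lesssim\mathcal B_q(U,V)$.

\medskip

For the lower bound we shall construct weights with $[u]_{A_1}\leq C_qU$ and $[w]_{A_q}\leq C_qV$ for which the constant in \eqref{eq:S} is at least a multiple of $\mathcal B_q(U,V)$. This is enough, since $\mathcal B_q(C_qU,C_qV)\approx\mathcal B_q(U,V)$.

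Assume first that $n=1$. Let $\zeta=-1/2$ if $q=1$ and $\zeta=(q-1)/2$ if $q>1$. We take
\[u=d^{-1+1/U},\qquad w=v^r=|x|^{-1+1/V}d_\epsilon^{\,\zeta},\qquad f=A^{1/r}\chi_{[0,1]},\]
where $A>0$ and the sequence $\epsilon$ will be chosen below. Lemma~\ref{lema:weights} and \eqref{eq:Aq} give the required bounds for $[u]_{A_1}$ and $[w]_{A_q}$, uniformly in $\epsilon$. On $[0,1]$ we have $u=1$ and $w\geq1$, and $\int_0^1w=V$. In particular,
\begin{equation}\label{eq:rhs}
\int_\R\Phi(f)uw\leq AV(1+\log^+A)^\delta.
\end{equation}

Let $H,D\geq1$ be two more parameters, and let $\mathcal K$ be the set of integers in $[VH,V(H+D)]$. It has at least $VD/2$ elements. For $k\in\mathcal K$ put
\[\lambda_k=B2^{-k},\qquad\text{where }B=cAV(VH)^\delta\]
and $c=c(r,\delta)>0$ is small. Since $k\geq VH$, we have $A/\lambda_k\geq2^k/(ck^{1+\delta})\geq2^{k/2}$. Therefore
\[\int_0^{2^{k+1}}\Phi\left(\frac{fv}{\lambda_k^{1/r}}\right)\geq\frac{AV}{\lambda_k}\left(\frac{k\log2}{2r}\right)^\delta\geq\frac{2^k}c\left(\frac{\log2}{2r}\right)^\delta>2^{k+1},\]
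if $c$ is small enough. We conclude that
\begin{equation}\label{eq:Mlow}
(M_\Phi(fv))^r>\lambda_k\quad\text{on } I_k,\qquad k\in\mathcal K.
\end{equation}

We now choose $\epsilon$ so that $w$ is just below $\lambda_k$ near the center of $I_k$, where $u$ is concentrated. Let $\mu_k=B2^{-k/V}$. Suppose that for all $k\in\mathcal K$
\begin{equation}\label{eq:mu}
1\leq\mu_k\leq2^{2U}\ \text{ if } q=1,\qquad 2^{-2U}\leq\mu_k\leq1\ \text{ if } q>1.
\end{equation}
Set $\epsilon_k=\mu_k^{1/\zeta}$ for $k\in\mathcal K$ and $\epsilon_k=1$ otherwise. By \eqref{eq:mu} we have $\epsilon_k\leq1$ and $\epsilon_k^{1/U}\gtrsim1$. For $k\in\mathcal K$, on the interval $J_k=\{x\in I_k:d(x)\leq\epsilon_k\}$ we have $w=\mu_kx^{-1+1/V}$, so $\lambda_k/2\leq w\leq\lambda_k$. Thus $M_\Phi(fv)>v$ on $J_k$ by \eqref{eq:Mlow}. Moreover,
\[u(J_k)=2^k\int_0^{\epsilon_k}s^{-1+1/U}\,ds=2^kU\epsilon_k^{1/U}\gtrsim2^kU.\]
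Adding over $k\in\mathcal K$ we get $uw(\{M_\Phi(fv)>v\})\gtrsim UVDB$. We compare this with \eqref{eq:rhs} and use that $A\leq B/(cV)$. It follows that the constant in \eqref{eq:S} is at least a multiple of
\begin{equation}\label{eq:ratio}
\frac{UV^{1+\delta}DH^\delta}{(1+\log^+(B/V))^\delta}.
\end{equation}

Here $B>0$ is at our disposal through the choice of $A$, and $B2^{-H-D}\leq\mu_k\leq B2^{-H}$ for $k\in\mathcal K$. Each of the following choices satisfies \eqref{eq:mu}.
\begin{itemize}
\item For $q>1$, take $H=U+\log_2V$, $D=U$ and $B=V$. Then \eqref{eq:ratio} is comparable to $U^2V^{1+\delta}(U+\log V)^\delta$.
\item For $q=1$, take $H=D=U$ and $B=2^{2U}$. Then \eqref{eq:ratio} is at least a multiple of $U^2V^{1+\delta}$.
\item For $q=1$, take $H=\frac12\log_2V$, $D=\min\{U,H\}$ and $B=2^{H+D}\leq V$. Then \eqref{eq:ratio} is comparable to $UV^{1+\delta}\min\{U,\log V\}(\log V)^\delta$.
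\end{itemize}
This proves the lower bound for $n=1$.

If $n>1$, we regard $u$ and $w$ as functions of $x_1$, which does not change their characteristics. We replace $f$ by $f(x_1)\chi_{[0,T]^{n-1}}(x_2,\dots,x_n)$, with $T=2^{1+\max\mathcal K}$. Each point of $I_k\times[0,T]^{n-1}$, $k\in\mathcal K$, lies in a cube $[0,2^{k+1}]\times Q'$ with $Q'\subseteq[0,T]^{n-1}$. So \eqref{eq:Mlow} holds on that set, and both the lower bound for the level set and \eqref{eq:rhs} are multiplied by $T^{n-1}$.
\end{proof}

\section{Applications: the generalized fractional maximal operator}\label{sec:appl}

We deduce Theorem~\ref{teo:frac} from Theorem~\ref{teo:main} by the Hedberg type argument of \cite{B22}. We use O'Neil's generalized H\"older inequality \cite{ONeil}: if $\xi_1$, $\xi_2$ and $\Phi$ are Young functions with $\xi_1^{-1}(t)\xi_2^{-1}(t)\lesssim\Phi^{-1}(t)$ for $t>0$, then $\|g_1g_2\|_{\Phi,Q}\lesssim\|g_1\|_{\xi_1,Q}\|g_2\|_{\xi_2,Q}$.

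\begin{proof}[Proof of Theorem~\ref{teo:frac}]
We may assume that $t=1$ and $f\geq0$. Let $z=u^{1/\tilde r}v$ and $I=\int_{\R^n}\Phi_\gamma(f)\Theta(z)$, which we may suppose to be positive and finite. Define
\[\xi(t)=t^{\tilde r}(1+\log^+t)^\nu,\qquad h=f^{r/\tilde r}z^{r/\tilde r-1}.\]
Then $fv=(hv)(fz)^{r\gamma/n}$ and
\[\xi^{-1}(t)\,t^{\gamma/n}\approx t^{1/r}(1+\log^+t)^{-\delta/r}\approx\Phi^{-1}(t).\]
Hence, for every cube $Q$,
\[|Q|^{\gamma/n}\|fv\|_{\Phi,Q}\lesssim\|hv\|_{\xi,Q}\Big(\int_Qf^rz^r\Big)^{\gamma/n}\leq I^{\gamma/n}\|hv\|_{\xi,Q},\]
and so $M_{\gamma,\Phi}(fv)\lesssim I^{\gamma/n}M_\xi(hv)$. The pair $(\xi,\xi)$ satisfies (C1), (C2) and (C3) with exponent $\tilde r$. By Theorem~\ref{teo:main}(b) and the submultiplicativity of $\xi$,
\[uv^{\tilde r}(\{M_{\gamma,\Phi}(fv)>v\})\lesssim\xi(I^{\gamma/n})\int_{\R^n}\xi(h)z^{\tilde r}.\]
Since $\log^+h\leq\log^+f+\log^+(1/z)$, we have
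\[\xi(h)z^{\tilde r}=f^rz^r(1+\log^+h)^\nu\leq\Phi_\gamma(f)\Theta(z).\]
Finally, $I\,\xi(I^{\gamma/n})\leq\varphi(I)$ because $1+\tilde r\gamma/n=\tilde r/r$. This completes the proof.
\end{proof}

\end{document}
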